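\documentclass[11pt]{article}

\usepackage{fullpage,times,url}
\usepackage[round]{natbib}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lbconstruction}{Lower Bound Construction}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\norm}[1]{\|#1\|}

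\title{A Short Proof of the Oracle Lower Bound\\ for Simplex-based Matrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider matrix games in which one player picks a point of the simplex and the other picks a point of an $\ell_p$ ball. Kornowski and Shamir proved that for every $p\in[1,\infty]$, a deterministic algorithm needs $\tilde{\Omega}(\epsilon^{-2/3})$ two-sided matrix-vector products to solve such games to accuracy $\epsilon$. We give a proof of about one page that uses only elementary linear algebra. It keeps the form of their hard matrix, but involves no randomness: the algorithm fails because certain rows of the matrix add up to a vector orthogonal to its output. The proof removes all logarithmic factors from the theorem, and needs weaker assumptions on the dimensions. With more columns, the same construction gives $\Omega(\epsilon^{-p/(p+1)})$ for $p>2$, and in particular $\Omega(1/\epsilon)$ for box-simplex games.
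\end{abstract}

\section{Introduction}

Let $A\in\reals^{n\times d}$ and $p\in[1,\infty]$, and let $\Delta^{n-1}$ be the probability simplex in $\reals^n$. This note concerns the matrix game
\begin{equation}\label{eq:game}
\gamma_A~:=~\max_{\norm{\bw}_p\leq 1}~\min_{\bp\in\Delta^{n-1}}\bp^\top A\bw~=~\max_{\norm{\bw}_p\leq 1}~\min_{l\in\{1,\ldots,n\}}(A\bw)_l~.
\end{equation}
For $p=2$ this is the problem of finding a maximum-margin linear separator. The case $p=1$ captures Nash equilibria of zero-sum games, and $p=\infty$ gives the box-simplex games used in flow algorithms.

How many products of $A$ with a vector, from the left or from the right, does it take to find an $\epsilon$-suboptimal $\bw$? For $p\in\{1,2\}$, the classical methods use $\tilde{O}(1/\epsilon)$ products \citep{nemirovski2004,nesterov2005}, and \citet{kos2026} reduced this to $\tilde{O}(\epsilon^{-2/3})$. The exponent $2/3$ is optimal by the main theorem of \citet[Theorem~5.1]{ks2026}, which says the following. There is a universal constant $C$ such that if $T>C$, $d>CT$ and $n>CT^2\log T$, then every deterministic algorithm making $T$ two-sided queries returns a vector of non-positive value on some normalized matrix with
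\begin{equation}\label{eq:ks}
\gamma_A~\geq~\frac{1}{CT\big(\sqrt{T\log(nd)}+\log(nd)\big)}\cdot
\begin{cases}1&\text{if~~}p\in[1,2]\\ 1/\sqrt{\log d}&\text{if~~}p\in(2,\infty]~.\end{cases}
\end{equation}

Their matrix is assembled from adaptively projected Gaussian vectors, and most of their proof goes into controlling this randomness. The norm of the matrix and the value of the game are bounded by martingale concentration. The failure of the algorithm is shown by combining Gaussian anti-concentration, a net argument, a bound on the effect of the projections, and an inequality for a tridiagonal quadratic form. We show that a different choice of vectors makes all of these steps unnecessary.

\paragraph{Our contributions.}
\begin{itemize}
\item \textbf{A short proof, without logarithms (Theorem~\ref{thm:main}):} We prove the theorem above for all $p\in[1,\infty]$ by one argument, with the right-hand side of \eqref{eq:ks} replaced by $1/(18T^{3/2})$, assuming only $n\geq T(T+1)$ and $d\geq 8T+4$. The norm bound is the triangle inequality, and the failure of the algorithm is a telescoping sum. The value bound uses the Pythagorean theorem and a dimension count. No outside result is invoked.

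\item \textbf{A better exponent for $p>2$ (Theorem~\ref{thm:largep}):} When $d$ is at least of order $T^2$, a few more lines give a lower bound of $\Omega(\epsilon^{-p/(p+1)})$. For box-simplex games this is $\Omega(1/\epsilon)$, where \citet{ks2026} left a gap between the exponents $2/3$ and $1$. The bound persists under the additional access to the matrix that the known $\tilde{O}(1/\epsilon)$ algorithms use (Proposition~\ref{prop:abs}).
\end{itemize}

The proof of the main theorem consists of Section~\ref{sec:main} and Sections~\ref{sec:proofchain}--\ref{sec:proofu}.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\ldots,n\}$. Bold letters are column vectors, $v_{t,l}$ is entry $l$ of $\bv_t$, and $A_l$ is row $l$ of $A$. The all-ones vector is $\one$, and $\one_I$ is the indicator vector of a set $I$. The exponent $q$ is defined by $1/p+1/q=1$, with $1/\infty=0$. We call $A$ \emph{normalized} if $\norm{A}_{p\to\infty}=\max_l\norm{A_l}_q\leq 1$. The \emph{value} of a vector $\bw$ is $\min_l(A\bw)_l$, and a feasible $\bw$ is $\epsilon$-suboptimal if its value is at least $\gamma_A-\epsilon$.

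\paragraph{Oracle complexity.}
We use the model of \citet{ks2026}, an instance of the framework of \citet{ny1983}. The algorithm knows $n,d,p$, and learns about $A$ only through the following oracle.

\begin{definition}[Two-sided oracle]
A query to $\Ocal_2^A$ is an arbitrary pair $(\bp,\bw)\in\reals^n\times\reals^d$, and the response is $(\bp^\top A,A\bw)$.
\end{definition}

A \emph{deterministic $T$-query algorithm} makes queries $(\bp_1,\bw_1),\ldots,(\bp_T,\bw_T)$ and then outputs a vector $\bw_{T+1}\in\reals^d$. Each query, and the output, is a function of the responses that precede it.

\subsection*{Additional related work}

\paragraph{Sources of the ingredients.}
Building a hard instance from vectors orthogonal to past queries goes back to \citet{ny1983}. The form of our matrix is due to \citet{ks2026}: after summation by parts, theirs reads $\bv_0\bu_1^\top+\sum_j\bv_j(\bu_{j+1}-\bu_j)^\top$ with $\bv_0$ a multiple of $\one$. We also take from them the consistency argument, and the idea of certifying the value by a vector that has the same inner product with every $\bu_j$.

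Two recent papers replace the Gaussians of that construction by deterministic vectors, for other problems. \citet{dk2026} prove a multiplicative-error lower bound of $\Omega(\epsilon^{-1}\log(1/\epsilon))$ for packing and covering programs. They use vectors supported on small blocks and chosen from sections of the cube, and add a block-constant matrix to obtain nonnegativity. \citet{tsuchiya2026} proves regret lower bounds using vectors in the cube, arranged so that each row is affected by few rank-one terms. That paper also builds a mixed strategy with equal inner products against adaptively chosen vectors, which is a simplex counterpart of our Lemma~\ref{lem:u}. Passing to a vertex of a section of the cube, and freezing quantities that approach a threshold, are standard in discrepancy theory \citep{bf1981,lm2015}. We claim none of these tools as new. Our contribution is to combine them into a short proof of \eqref{eq:ks}, the key point being the identity \eqref{eq:telescope} below.

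\paragraph{Randomized algorithms.}
The only other proof of the $\tilde\Omega(\epsilon^{-2/3})$ bound that we know of is by \citet{wf2026}. It covers randomized algorithms, which we do not. It treats the duality gap in the Euclidean and simplex/simplex cases, loses further logarithmic factors, and proceeds by reductions from estimating the smallest singular value of a Gaussian matrix. For the related problem of solving linear systems, randomized lower bounds appear in \citet{dem2026} and \citet{shamir2026}.

\section{Simplex/$\ell_p$ games with a two-sided oracle}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty]$, $T\geq 1$, $n\geq T(T+1)$ and $d\geq 8T+4$. For every deterministic $T$-query algorithm there is a matrix $A\in\reals^{n\times d}$ with $\norm{A}_{p\to\infty}\leq 1$ such that the output $\bw_{T+1}$ of the algorithm, when run with $\Ocal_2^A$, satisfies
\[
\min_{\bp\in\Delta^{n-1}}\bp^\top A\bw_{T+1}~\leq~0~,
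\qquad\text{whereas}\qquad
\gamma_A~\geq~\frac{1}{18\,T^{3/2}}~.
\]
\end{theorem}

\begin{remark}
This implies the theorem of \citet{ks2026} with $C=18$. Their assumptions on $T,n,d$ then imply ours, and the logarithms in \eqref{eq:ks} are at least $1$.
\end{remark}

To see the idea, take vectors $\bu_1,\ldots,\bu_{T+1}$ and think of
\[
\tfrac1T\bu_1+(\bu_{t+1}-\bu_t)~,\qquad t\in[T]~,
\]
as rows of a matrix. They sum to $\bu_{T+1}$, so a vector orthogonal to $\bu_{T+1}$ cannot have positive value. A vector whose inner product with every $\bu_t$ equals $c$ has value $c/T$, and we will achieve $c\approx 1/\sqrt{T}$. If these were the only rows, one left query would reveal $\bu_{T+1}$. We therefore hide the $t$-th of them in a block of rows of the form $\frac1T\bu_1+\theta(\bu_{t+1}-\bu_t)$ with $|\theta|\leq1$, and choose the coefficients $\theta$ so that they cancel in the first $t$ left queries.

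\begin{lbconstruction}\label{con}
Let $\Acal$ be a deterministic $T$-query algorithm, and fix disjoint sets $I_1,\ldots,I_T\subseteq[n]$ of size $T+1$. For $t=1,\ldots,T+1$:
\begin{enumerate}
\item Obtain from $\Acal$ its next query $(\bp_t,\bw_t)$, or its output $\bw_{T+1}$ if $t=T+1$.
\item Choose $\bu_t\in\reals^d$, by a rule to be specified, such that
\begin{equation}\label{eq:u}
\norm{\bu_t}_q\leq 1\qquad\text{and}\qquad \bu_t\perp\bw_1,\ldots,\bw_t~,
\end{equation}
and define
\[
A^{(t)}~=~\frac13\bigg(\frac1T\one\bu_1^\top+\sum_{j=1}^{t-1}\bv_j(\bu_{j+1}-\bu_j)^\top\bigg)~.
\]
\item If $t\leq T$, respond with $(\bp_t^\top A^{(t)},A^{(t)}\bw_t)$. Then choose $\bv_t\in[-1,1]^n$, supported on $I_t$ and orthogonal to $\bp_1,\ldots,\bp_t$, with $v_{t,l_t}=1$ for some $l_t\in I_t$.
\end{enumerate}
The hard matrix is $A=A^{(T+1)}$.
\end{lbconstruction}

The vector $\bv_t$ exists because $t\leq T$ homogeneous equations in $T+1$ unknowns have a nonzero solution, which we divide by an entry of largest absolute value. The first lemma holds for any rule satisfying \eqref{eq:u}.

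\begin{lemma}[The matrix]\label{lem:chain}
The matrix $A$ of Construction~\ref{con} has the following properties.
\begin{enumerate}[label=(\alph*)]
\item When run with $\Ocal_2^A$, the algorithm $\Acal$ outputs $\bw_{T+1}$.
\item $\norm{A}_{p\to\infty}\leq 1$.
\item $\min_l(A\bw_{T+1})_l\leq 0$.
\item If $\bu_t^\top\bw^*=c$ for all $t\in[T+1]$, then $A\bw^*=\frac{c}{3T}\one$.
\end{enumerate}
\end{lemma}

It remains to give a rule that makes $c$ large. For $p=2$ we can simply take the $\bu_t$ orthonormal and let $\bw^*$ be their normalized sum, so that $c=1/\sqrt{T+1}$. To treat all $p$ together, we pick orthogonal vectors that have no large coordinates, and whose sum has none either.

\begin{lemma}[The vectors $\bu_t$]\label{lem:u}
If $d\geq 8T+4$, there is a rule choosing $\bu_t$ as a function of $\bw_1,\ldots,\bw_t$ with the following guarantee. For every sequence $\bw_1,\ldots,\bw_{T+1}$, condition \eqref{eq:u} holds for all $t$, and there is a vector $\bw^*$ with
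\[
\norm{\bw^*}_p\leq 1\qquad\text{and}\qquad\bu_t^\top\bw^*=\frac{1}{6\sqrt{T}}\quad\text{for all }t\in[T+1]~.
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Construction~\ref{con} with the rule of Lemma~\ref{lem:u}. By parts (a)--(c) of Lemma~\ref{lem:chain}, the matrix is normalized and the algorithm's output has non-positive value. By part (d), $\gamma_A\geq\frac{1}{3T}\cdot\frac{1}{6\sqrt T}$.
\end{proof}

\section{Applications}

\subsection{Nash equilibria}

As in \citet{ks2026}, we pass from the $\ell_1$ ball to the simplex through the matrix $(A,-A)\in[-1,1]^{n\times 2d}$. A query to it can be answered with one query to $A$. The map $(\bx,\by)\mapsto\bx-\by$ sends $\Delta^{2d-1}$ onto the unit $\ell_1$ ball and preserves values. Theorem~\ref{thm:main} with $p=1$ thus gives:

\begin{corollary}
A deterministic algorithm needs $\Omega(\epsilon^{-2/3})$ two-sided queries to find an $\epsilon$-approximate Nash equilibrium of a zero-sum game with payoffs in $[-1,1]$, already for games with $O(\epsilon^{-4/3})$ rows and $O(\epsilon^{-2/3})$ columns.
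\end{corollary}

\subsection{Linear separability}

For $p=2$, view the rows of $A$ as data points multiplied by their labels. A linear separator is then exactly a vector of positive value, and Theorem~\ref{thm:main} gives:

\begin{corollary}
A deterministic algorithm needs $\Omega(\gamma^{-2/3})$ two-sided queries to separate data in the Euclidean unit ball with margin at least $\gamma$, already for $O(\gamma^{-4/3})$ points in dimension $O(\gamma^{-2/3})$.
\end{corollary}

\subsection{Box-simplex games and $p>2$}

If there are enough columns, the vectors $\bu_t$ can have disjoint supports as well. For $p>2$ this improves the exponent.

\begin{theorem}\label{thm:largep}
If $n\geq T(T+1)$ and $d\geq(T+1)(T+2)$, then the conclusion of Theorem~\ref{thm:main} holds with
\[
\gamma_A~\geq~\frac{1}{3T(T+1)^{1/p}}~.
\]
Hence deterministic algorithms need $\Omega(\epsilon^{-p/(p+1)})$ queries for finite $p$, and $\Omega(1/\epsilon)$ queries for $p=\infty$.
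\end{theorem}

\begin{proof}
Fix disjoint sets $J_1,\ldots,J_{T+1}\subseteq[d]$ of size $T+2$. Choose $\bu_t$ supported on $J_t$ and orthogonal to $\bw_1,\ldots,\bw_t$, with $\norm{\bu_t}_q=1$. By duality, some $\bz_t$ supported on $J_t$ has $\norm{\bz_t}_p=\bu_t^\top\bz_t=1$. Apply Lemma~\ref{lem:chain} with $c=(T+1)^{-1/p}$ and $\bw^*=c\sum_t\bz_t$, which has unit $\ell_p$ norm.
\end{proof}

For $p=\infty$, the area-convexity method of \citet{sherman2017}, as refined by \citet{jt2023}, uses $O(\epsilon^{-1}\log n)$ matrix-vector products. Some of these are with the entrywise absolute value of the game matrix, which the two-sided oracle does not provide. The next proposition, proved in Section~\ref{sec:proofabs}, allows such products too. It shows that the method is optimal in its own access model, among deterministic algorithms, up to the factor $\log n$.

\begin{proposition}\label{prop:abs}
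Let $p=\infty$, $n\geq T(T+1)$ and $d\geq 2(T+1)^2$. Consider a deterministic algorithm that accesses $B\in\reals^{2n\times 2d}$ through a total of $T$ queries to $\Ocal_2^{B}$ and $\Ocal_2^{|B|}$, where $|B|$ is the entrywise absolute value. Its output has non-positive value on some normalized $B$ with $\gamma_B\geq 1/(6T)$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:chain}}\label{sec:proofchain}

\begin{enumerate}[label=(\alph*)]
\item For $t\leq T$ we have $A-A^{(t)}=\frac13\sum_{j=t}^T\bv_j(\bu_{j+1}-\bu_j)^\top$. In this sum, each $\bv_j$ is orthogonal to $\bp_t$ and each $\bu_{j+1}-\bu_j$ is orthogonal to $\bw_t$. So the response in round $t$ equals $(\bp_t^\top A,A\bw_t)$. Since $\Acal$ is deterministic, induction on $t$ shows that with $\Ocal_2^A$ it makes the same queries and returns the same output.

\item The $\bv_j$ have disjoint supports, so each row of $3A$ has the form $\big(\frac1T\bu_1+\theta(\bu_{j+1}-\bu_j)\big)^\top$ for a single $j$ and some $|\theta|\leq 1$. (Outside the blocks, $\theta=0$.) Its $\ell_q$ norm is at most $3$.

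\item Row $l_t$ has $j=t$ and $\theta=1$. Therefore
\begin{equation}\label{eq:telescope}
\sum_{t=1}^T A_{l_t}~=~\frac13\sum_{t=1}^T\Big(\frac1T\bu_1+\bu_{t+1}-\bu_t\Big)^\top~=~\frac13\bu_{T+1}^\top~.
\end{equation}
As $\bu_{T+1}\perp\bw_{T+1}$, the numbers $(A\bw_{T+1})_{l_t}$ sum to zero, so one of them is non-positive.

\item Each $\bu_{j+1}-\bu_j$ is orthogonal to $\bw^*$, which leaves $A\bw^*=\frac{1}{3T}\one\bu_1^\top\bw^*=\frac{c}{3T}\one$.\qed
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:u}}\label{sec:proofu}

We use the following well-known fact.

\begin{lemma}\label{lem:vertex}
A system of at most $m/2$ homogeneous linear equations in $\reals^m$ has a solution $\bz\in[-1,1]^m$ with $\norm{\bz}_2^2\geq m/2$.
\end{lemma}

\begin{proof}
Take a solution $\bz\in[-1,1]^m$ of maximal Euclidean norm. If more than $m/2$ of its coordinates were in $(-1,1)$, there would be a solution $\bh\neq\mathbf{0}$ supported on them. For small $\delta>0$, both $\bz\pm\delta\bh$ would lie in the cube, and one would be longer than $\bz$. So at least $m/2$ coordinates of $\bz$ equal $\pm1$.
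\end{proof}

We construct mutually orthogonal vectors $\bz_1,\ldots,\bz_{T+1}\in[-1,1]^d$ with partial sums $\bs_t=\bz_1+\cdots+\bz_t$, where $\bs_0=\mathbf{0}$. In round $t$, call coordinate $i$ \emph{frozen} if $|s_{t-1,i}|>2\sqrt T$. By orthogonality $\norm{\bs_{t-1}}_2^2\leq Td$, so at most $d/4$ coordinates are frozen. The conditions
\[
\bz_t\perp\bw_1,\ldots,\bw_t~,\qquad \bz_t\perp\bz_1,\ldots,\bz_{t-1}~,\qquad z_{t,i}=0~\text{ for all frozen }i
\]
thus form at most $2T+1+d/4\leq d/2$ equations. By Lemma~\ref{lem:vertex} they have a solution $\bz_t\in[-1,1]^d$ with $\norm{\bz_t}_2^2\geq d/2$. Each coordinate of $\bs_t$ moves by at most $1$ per round and stops once it is frozen, so $\norm{\bs_{T+1}}_\infty\leq 2\sqrt T+1\leq 3\sqrt T$. Now set
\[
\bu_t~=~\frac{d^{1/p}}{2\norm{\bz_t}_2^2}\,\bz_t~,\qquad\qquad
\bw^*~=~\frac{\bs_{T+1}}{3\sqrt T\,d^{1/p}}~.
\]
Since $\norm{\bx}_r\leq d^{1/r}\norm{\bx}_\infty$ for all $r\in[1,\infty]$, we have $\norm{\bu_t}_q\leq d^{1/p+1/q}/d=1$ and $\norm{\bw^*}_p\leq1$. Finally, $\bz_t^\top\bs_{T+1}=\norm{\bz_t}_2^2$ by orthogonality, so $\bu_t^\top\bw^*=1/(6\sqrt T)$.\qed

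\subsection{Proof of Proposition~\ref{prop:abs}}\label{sec:proofabs}

Fix disjoint sets $J_1,\ldots,J_{T+1}\subseteq[d]$ of size $m=2(T+1)$, and use the following rule in Construction~\ref{con}. By Lemma~\ref{lem:vertex}, pick $\bz_t\in[-1,1]^d$ supported on $J_t$ and orthogonal to $\bw_1,\ldots,\bw_t$, with $\norm{\bz_t}_2^2\geq m/2$. Let $\bu_t=\bz_t/(2\norm{\bz_t}_2^2)$. Then $|\bu_t|\leq\frac1m\one_{J_t}$ entrywise, so \eqref{eq:u} holds. By Lemma~\ref{lem:chain}(d) with $c=\frac12$, the vector $\bw^*=\sum_t\bz_t\in[-1,1]^d$ satisfies $A\bw^*=\frac{1}{6T}\one$. Moreover, whatever the algorithm does, we have entrywise
\[
|A|~\leq~N~:=~\frac{1}{3m}\bigg(\frac1T\one\one_{J_1}^\top+\sum_{j=1}^T\one_{I_j}\big(\one_{J_{j+1}}+\one_{J_j}\big)^\top\bigg)~.
\]
The matrix $N$ is fixed in advance, and its row sums are at most $1$. Define
\[
B=\frac12\begin{pmatrix}A+N&A-N\\A-N&A+N\end{pmatrix}~,
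\qquad\text{so that}\qquad
|B|=\frac12\begin{pmatrix}N+A&N-A\\N-A&N+A\end{pmatrix}~.
\]
The row sums of $|B|$ are those of $N$, so $B$ is normalized. The vector $(\bw^*,\bw^*)$ shows that $\gamma_B\geq1/(6T)$.

To multiply either block matrix by a vector $(\bx,\by)$, on either side, we need only one product of $A$ with $\bx+\by$ or $\bx-\by$. The given algorithm therefore defines a deterministic $T$-query algorithm $\Acal$ for $A$: answer its queries using these two formulas, and when it outputs $(\bx,\by)$, output $\bx+\by$. Apply the construction to $\Acal$. By Lemma~\ref{lem:chain}, $(A(\bx+\by))_l\leq0$ for some $l$. This number is the sum of entries $l$ and $n+l$ of $B\binom{\bx}{\by}$, so one of these entries is non-positive.\qed

\section{Discussion}

The proof separates the two sources of the rate $T^{-3/2}$. A factor $1/T$ comes from spreading $\bu_1$ over the $T$ rows of the telescoping sum \eqref{eq:telescope}, and does not depend on the norm. A factor $1/\sqrt T$ is the cost of correlating one feasible vector with all of $\bu_1,\ldots,\bu_{T+1}$. Only the second factor depends on the geometry, and for $p>2$ it improves to $T^{-1/p}$ once the dimension is quadratic in $T$.

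We do not know whether the exponent $p/(p+1)$ is optimal for $2<p<\infty$, or whether $\tilde O(1/\epsilon)$ queries suffice for $p=\infty$ without access to $|A|$. Also, the construction simulates the algorithm, so it applies only to deterministic ones. It would be interesting to find a comparably short proof of the randomized bound of \citet{wf2026}.

\end{document}
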